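\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\CP}{\mathbb{CP}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{How many degenerate minima can the general 3HDM have?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tree-level potential of the general three-Higgs-doublet model has at most ten neutral and at most ten charge-breaking minima of any given depth. No symmetry or genericity is assumed, and both bounds are attained by global minima without massless physical scalars. When the two types occur together, there are at most nineteen degenerate minima, and we construct potentials with sixteen. The bound on neutral minima extends to any number of doublets.
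\end{abstract}

\section{Introduction}

Models with $N$ Higgs doublets (NHDM) are among the simplest extensions of the scalar sector of the Standard Model. Their potentials can have several minima of equal depth. Such minima arise when a discrete symmetry breaks spontaneously, in which case they lead to domain walls \cite{walls}, and also at first-order phase transitions. Their maximal number is therefore a basic characteristic of the model.

For two doublets this number is two \cite{2HDM}. For three doublets (3HDM), the orbit space \cite{orbit} and the stationarity equations \cite{MN} are known, but the general potential cannot be minimized explicitly. Ivanov \cite{source} described its global minima as the points where an equipotential surface touches the orbit space. He argued from Bezout's theorem that there are at most six neutral or three charge-breaking contact points. This argument does not hold: the two surfaces meet in a complex variety of positive dimension, whose isolated real points can outnumber its degree.

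Larger degeneracies have indeed appeared in symmetric models. Eight neutral minima occur for several groups \cite{patterns}. In the $A_4$ model, Degee, Ivanov and Keus \cite[Sec.~4.4]{DIK} observed that two types of neutral minima, with multiplicities four and six, can be degenerate. The underlying inequalities were proved by Buskin and Ivanov \cite{BI}. For charge-breaking configurations of the same model, the corresponding conditions have recently been conjectured \cite{LM}. To our knowledge, no sharp upper bound has replaced the count of \cite{source}.

In this paper we obtain such bounds. Minima are counted in the space of gauge orbits and may be local or global.

\begin{theorem}
Consider the minima of a renormalizable Higgs potential which have a common depth.
\begin{itemize}
\item[(a)] In NHDM, at most $\nu_N=\lfloor\chi_N/2\rfloor$ of them are neutral, where
\be
\chi_N=\sum_{i,j=0}^{N-1}(-2)^{i+j}\binom{i+j}{i}\binom{N}{i+1}\binom{N}{j+1}\,.\label{chi}
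\ee
For $N=2,3,4,5$ this gives $\nu_N=2,\,10,\,72,\,552$.
\item[(b)] In 3HDM, at most ten of them are charge-breaking, and at most nine if a neutral one is present.
\item[(c)] For each $n=1,\dots,10$ there is a 3HDM potential with exactly $n$ global minima, all neutral, and another with exactly $n$, all charge-breaking.
\item[(d)] There is a 3HDM potential with exactly sixteen global minima, ten neutral and six charge-breaking.
\end{itemize}
In (c) and (d) the quartic part of the potential is strictly positive, the minima are isolated points, and all physical scalars are massive.
\end{theorem}

Thus the numbers six and three of \cite{source} must both be replaced by ten. The existence of ten neutral minima is implicit in \cite{DIK,BI}. We rederive it because our charge-breaking example is built from it.

The method comes from real algebraic geometry. Counting the zeros of non-negative forms is a classical problem \cite{CLR}, and bounds on the number of components of a real hypersurface were applied to it in \cite{BHORS}. Part (a) follows this pattern and uses the Borel--Swan inequality. Fanelli and Mangolte \cite{FM} used that inequality to bound the number of components of real Fano threefolds, a class which includes our hypersurface for $N=3$. Part (b) needs a further construction, which turns charge-breaking minima into homology classes associated with the \emph{inverse} quadratic form on the \emph{neutral} orbit space. It is similar in spirit to the duality used for systems of quadratic inequalities \cite{AL}.

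Section~2 reduces the problem to one about quadratic forms. Sections~3 and 4 prove (a) and (b). Section~5 gives the examples for (c) and (d), and Section~6 discusses consequences and open questions. Two mass calculations are placed in the Appendix.

\section{The orbit space and the minima}

\subsection{General $N$}

Gauge orbits are labeled by the matrix $K_{ab}=\phi_b^\dagger\phi_a$. The orbit space ${\cal V}_\Phi$ consists of all positive-semidefinite hermitian $N\times N$ matrices of rank at most two \cite{orbit}. Rank one corresponds to neutral configurations and rank two to charge-breaking ones. We call the section $\Tr K=1$ the \emph{base}. Its neutral part is the set of rank-one projectors, $\CP^{N-1}$.

Let $E$ be the real space of hermitian matrices, with scalar product $\lr{S,K}=\Tr(SK)$. For a quadratic form $G$ on $E$, we denote the associated symmetric bilinear form by $G(K,K')=\lr{K,\hat GK'}$. The general potential is
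\be
V(K)=-2m(K)+V_4(K)\,,
\ee
where $m$ is an arbitrary linear form and $V_4$ an arbitrary quadratic form.

By a \emph{minimum at level $C$} we mean a non-empty compact connected set $T\subset{\cal V}_\Phi\setminus\{0\}$ such that $V=C$ on $T$ and $V>C$ at all other points of some neighborhood of $T$ in ${\cal V}_\Phi$. Usually $T$ is a point, but a connected family of vacua also counts as one minimum. We call $T$ neutral if it contains a neutral point, and charge-breaking otherwise.

For $K\in T$, the function $V(tK)$ has a local minimum at $t=1$. Hence $m(K)=V_4(K)=-C\equiv c\ge0$. If $c$ were zero, the whole ray would belong to $T$, so $c>0$. Introduce the quadratic form
\be
G=cV_4-m^2\,,\qquad\mbox{for which}\qquad c\,(V-C)=(m-c)^2+G\,.
\ee
All minima at level $C$ lie in the hyperplane $m=c$, where $G$ has the sign of $V-C$. Radial projection maps this section of ${\cal V}_\Phi$ homeomorphically onto an open part of the base.

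The minima at level $C$ therefore become disjoint \emph{wells} of $G$: compact connected subsets of the base on which $G=0$, with $G>0$ at all other nearby points of the base. Each well is a connected component of the set $\{G\le0\}$ in the base. It suffices to count the wells of an arbitrary quadratic form.

Conversely, if $G\ge0$ on ${\cal V}_\Phi$ and $G$ has zeros in the base, these zeros give precisely the global minima of
\be
V=(\Tr K-v_0^2)^2-v_0^4+G(K)\,.\label{VfromG}
\ee
The quartic part of this potential is strictly positive.

\subsection{The case of 3HDM}

For $N=3$ the base is the boundary $\partial D$ of the convex body
\[
D=\{K\succeq0,\ \Tr K=1\}\,.
\]
For $K$ of rank two, let $P_K$ be the projector onto its kernel. Near such a point, ${\cal V}_\Phi$ is a smooth hypersurface in $E$ with inward normal $P_K$. If $K$ belongs to a well, it is a local minimum of $G$ on this hypersurface, so
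\be
\hat GK=\mu(K)P_K\label{mu}
\ee
for a real number $\mu(K)$.

\section{Neutral minima of the general NHDM}

\subsection{Topology of the negative region}

All homology and cohomology groups have coefficients in $\mathbb Z_2$, and $H_*$ denotes the sum over all degrees.

\begin{lemma}
Let $F$ be any quadratic form on $E$, and let $O=\{P\in\CP^{N-1}:F(P)<0\}$. Then
\be
\dim\ker\left[H_*(O)\to H_*(\CP^{N-1})\right]\le\nu_N-1\,.\label{key}
\ee
\end{lemma}

The proof uses the Borel--Swan inequality, see \cite[Ch.~3]{Mangolte} or \cite{FM}. It states that if $\sigma$ is an antiholomorphic involution of a smooth complex projective variety $X$, with fixed set $M$, then
\be
\dim H_*(M)\le\sum_j\dim\frac{\ker(1+\sigma^*)|_{H^j(X)}}{\mathrm{im}\,(1+\sigma^*)|_{H^j(X)}}\,.\label{BS}
\ee

\begin{proof}
Extend $F$ to a complex quadratic form on all complex matrices, and consider the hypersurface of bidegree $(2,2)$
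\[
X=\{(z,w):F(zw^T)=0\}\subset\CP^{N-1}\times\CP^{N-1}\,.
\]
It is invariant under $\sigma(z,w)=(\bar w,\bar z)$. The fixed set is $M=\{F=0\}\subset\CP^{N-1}$. Suppose first that $X$ is smooth. Its complex dimension is $d=2N-3$.

Let $h_1,h_2$ be the two hyperplane classes. By the Lefschetz hyperplane theorem, the cohomology of $X$ below degree $d$ has the basis $h_1^ih_2^j$ with $i+j\le N-2$. The involution exchanges $h_1$ and $h_2$. A pair of exchanged monomials contributes nothing to (\ref{BS}), so only the $\lfloor N/2\rfloor$ monomials with $i=j$ count. By Poincar\'e duality, the degrees above $d$ contribute the same amount.

By the adjunction formula, the Euler characteristic of $X$ is the coefficient of $(h_1h_2)^{N-1}$ in the integer power series
\[
(1+h_1)^N(1+h_2)^N\left(1-\frac1{1+2h_1+2h_2}\right),
\]
which is $N^2-\chi_N$. The even-degree cohomology has total dimension $N(N-1)$, so $\dim H^d(X)=\chi_N-N$. Thus (\ref{BS}) gives
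\be
\dim H_*(M)\le\chi_N-N+2\lfloor N/2\rfloor\le\chi_N\,.
\ee

The sets $M_\pm=\{\pm F\ge0\}\subset\CP^{N-1}$ are compact manifolds with common boundary $M$. Let $M$ be non-empty. By Poincar\'e--Lefschetz duality, the kernel and the image of $H_*(M)\to H_*(M_-)$ have equal dimensions. The image therefore has dimension at most $\nu_N$. By the Mayer--Vietoris sequence, it contains every class of $M_-$ that vanishes in $\CP^{N-1}$. It also contains the class of a point, which does not vanish there. This proves (\ref{key}) with $M_-$ in place of $O$. For empty $M$ that statement is trivial.

Now let $F$ be arbitrary. Take finitely many cycles which are homologically independent in $O$ and bound in $\CP^{N-1}$. By Bertini's theorem, the complex forms with singular $X$ lie in a proper algebraic subset, so those with smooth $X$ are dense among the real forms. We can therefore find such a form $F'$ with $F'>F$ on $\CP^{N-1}$ and $F'<0$ on the chosen cycles. These cycles are independent in the smaller set $\{F'\le0\}\subset O$. Hence there are at most $\nu_N-1$ of them.
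\end{proof}

\subsection{Counting the minima}\label{sec:count}

Suppose that $F$ vanishes on $n$ disjoint non-empty compact subsets of $\CP^{N-1}$ and is positive at all other points near them. Surround these sets by disjoint closed neighborhoods on whose boundaries $F>0$. For small $\epsilon>0$, the negative region of $F-\epsilon(\Tr K)^2$ avoids these boundaries, so it has at least $n$ components. The kernel in (\ref{key}) then has dimension at least $n-1$ in degree zero, and $n\le\nu_N$.

Applying this to the neutral parts of the wells of $G$ proves part (a). For three doublets, $\chi_3=21$, and the right-hand side of (\ref{key}) is nine.

\section{Charge-breaking minima of the general 3HDM}

Let $T_1,\dots,T_n$ be charge-breaking wells of $G$. To prove part (b), we may assume $n\ge3$.

\subsection{The sign of the multiplier}

Take $K$ and $K'$ in two different wells $T_i$. By (\ref{mu}),
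\be
\mu(K)\lr{P_K,K'}=G(K,K')=\mu(K')\lr{P_{K'},K}\,.
\ee
If either scalar product vanished, $K$ and $K'$ would have the same kernel. The segment joining them would then lie in $\partial D$, with $G=0$ along it, which is impossible for different wells. So both products are positive. It follows that $\mu$ has the same sign, or is zero, on all the $T_i$.

If $\mu=0$, the wells lie in $\partial D\cap\ker\hat G$, where $G$ vanishes. This set is either the convex set $D\cap\ker\hat G$ or its relative boundary. It has at most two components, contrary to $n\ge3$. The cases $\mu<0$ and $\mu>0$ remain.

\subsection{Contact from inside: $\mu<0$}

In this case there is no neutral well. Indeed, let $Q$ be a neutral point of a well. For any rank-one projector $Q'$ and $s>0$, the matrix $Q+sQ'$ belongs to ${\cal V}_\Phi$, so $G(Q,Q')\ge0$. For $K\in T_1$ this gives
\[
0\le G(Q,K)=\mu(K)\lr{P_K,Q}\le0\,.
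\]
The segment from $K$ to $Q$ then lies in $\partial D$, with $G=0$ along it. Hence $Q\in T_1$, a contradiction.

Next, $\hat G$ is invertible. Suppose $\hat G\Delta=0$ with $\Delta\ne0$, and take $K\in T_1$ with $P_K=uu^\dagger$. By (\ref{mu}), $u^\dagger\Delta u=0$ and $\Delta$ is not proportional to $K$. In second-order perturbation theory, the lowest eigenvalue of $K+s\Delta$ is $-\beta s^2+O(s^3)$, where $\beta>0$ unless $\Delta u=0$. Thus $K+s\Delta+\gamma P_K\in{\cal V}_\Phi$ for some $\gamma=\beta s^2+O(s^3)$, and at this point $G=2\mu\beta s^2+O(s^3)$. This cannot be negative, so $\Delta u=0$. Now $G$ vanishes on the plane spanned by $K$ and $\Delta$, whose elements all annihilate $u$. This plane meets $D$ in a segment with rank-one endpoints, and the segment must belong to $T_1$. This is again a contradiction.

We can therefore define
\[
H(P)=\lr{P,\hat G^{-1}P}\,,\qquad T_i^*=\{P_K:K\in T_i\}\subset\CP^2\,.
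\]
The sets $T_i^*$ are compact and disjoint, and $H$ vanishes on them by (\ref{mu}). We claim that $H<0$ at all other nearby points of $\CP^2$.

Fix $K\in T_i$ and write $\mu=\mu(K)$. For small $s>0$, the matrix $K_+=K+sP_K$ is positive definite, with $G(K_+)<0$ and $G(K,K_+)=\mu s<0$. Let $P$ be close to $P_K$ and suppose $H(P)\ge0$. Put
\[
K'=\mu\hat G^{-1}P+tK_+\,,\qquad t=-\frac{\mu H(P)}{\lr{P,K_+}}\,.
\]
Then $K'\to K$ as $P\to P_K$, and
\[
\lr{P,K'}=0\,,\qquad G(K')=-\mu^2H(P)+t^2G(K_+)\le0\,,\qquad G(K',K_+)<0\,.
\]
So $G<0$ on the segment from $K'$ to $K_+$, except possibly at $K'$. Since $K'$ is not positive definite, this segment meets ${\cal V}_\Phi$. It does so near $K$, where $G\ge0$ on ${\cal V}_\Phi$. The meeting point must therefore be $K'$, with $G(K')=0$. Hence $K'/\Tr K'\in T_i$ and $P=P_{K'}\in T_i^*$, which proves the claim.

Section~\ref{sec:count}, applied to $F=-H$, now gives $n\le10$.

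\subsection{Contact from outside: $\mu>0$}

Here the projectors $P_K$ can be saddle points of the inverse form, so counting components is not enough. We shall attach a cycle to each well and use the Lemma in the degree of that cycle.

\paragraph{Separating the wells.}
A point of $D$ near $T_i$ has the form $K+sP_K$, with $K$ of rank two near $T_i$ and $s\ge0$ small. Since $\mu>0$, the form $G$ increases with $s$. Thus $G>0$ at all points of $D\setminus T_i$ near $T_i$.

Write $E=E_+\oplus E_-$, where $E_+$ is spanned by the eigenvectors of $\hat G$ with positive eigenvalues and $E_-$ by the others. On $E_-$, the equation $G(K)=0$ implies $\hat GK=0$. Hence no $K\in T_i$ lies in $E_-$, and neither does $P_K=\hat GK/\mu$. We can thus choose neighborhoods $U_i$ of $T_i$, open in $D$ and with disjoint closures, such that:
\begin{itemize}
\item $G>0$ on $\overline U_i\setminus T_i$;
\item $\overline U_i$ contains no rank-one matrix and no element of $E_-$;
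\item $P_K\notin E_-$ for every $K\in\overline U_i$ of rank two.
\end{itemize}
Take $\epsilon>0$ so small that $G_\epsilon=G-\epsilon\,\Tr K^2$ is positive definite on $E_+$ and positive on each $\overline U_i\setminus U_i$. This form is negative definite on $E_-$ and negative on the wells. Choose coordinates $K=(x,y)$ on $E_+\oplus E_-$, and dual coordinates $S=(\xi,\eta)$, such that
\[
G_\epsilon(K)=|x|^2-|y|^2\,,\qquad\lr{S,K}=\xi\cdot x+\eta\cdot y\,.
\]
We shall apply the Lemma to $F(S)=|\xi|^2-|\eta|^2$ and its negative region $O\subset\CP^2$.

Let $S^k$ be the unit sphere in the $y$-space. Define the convex function
\[
\rho(y)=\min\{|x|:(x,y)\succeq0\}\,,
\]
with $\rho=\infty$ if there is no such $x$. Fix $\theta>1$ such that $|x|>\theta|y|$ on each $\overline U_i\setminus U_i$. The set $\Omega=\{K\in D:|x|\le\theta|y|\}$ splits into the compact pieces $\Omega_i=\Omega\cap U_i$ and a compact remainder $\Omega_0$.

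The map $K\mapsto y/|y|$ from $\Omega$ to $S^k$ has convex fibers, so each fiber lies in a single piece. The images $\Sigma_0,\dots,\Sigma_n$ of the pieces are therefore disjoint compact sets. Their union is $\{\rho\le\theta\}\cap S^k$. Put
\[
A_i=\Sigma_i\cap\{\rho\le1\}\,,\qquad B_i=\Sigma_i\cap\{\rho<\theta\}\,,\qquad A=A_0\cup\dots\cup A_n\,.
\]
The sets $A_i$ are compact. They are non-empty for $i\ge1$, and $A_0$ is non-empty if $G$ has a neutral well. Since $n\ge3$, we have $k\ge1$.

\paragraph{A map to the neutral orbit space.}
For $y\in B_i$ with $i\ge1$, let $K(y)=(x(y),y)$ be the unique matrix realizing $\rho(y)$. After normalization it lies in $U_i$, so $x(y)\ne0$. It cannot be positive definite, since $x$ could then be shortened. It therefore has rank two, and its kernel projector $P(y)=(\xi,\eta)$ has $\xi\ne0$.

A small shift of $x$ along $\xi$ makes $K(y)$ positive definite. Hence the convex function $\rho$ is finite near $y$, and so continuous there. It follows that $B_i$ is an open neighborhood of $A_i$ in $S^k$. By uniqueness of the minimizer, $K(y)$ and $P(y)$ are continuous on $B_i$.

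The Lagrange condition for the minimizer says that $x(y)$ is a positive multiple of $\xi$. The equation $\lr{P(y),K(y)}=0$ then becomes
\be
\eta\cdot y=-\rho(y)\,|\xi|\,.\label{lagrange}
\ee

For any $P=(\xi,\eta)\in\CP^2$, consider the spherical cap
\[
\Gamma(P)=\{y\in S^k:\eta\cdot y<-|\xi|\}\,.
\]
It does not meet $A$, because $(x,y)\succeq0$ and $|x|\le1$ imply $\eta\cdot y\ge-\xi\cdot x\ge-|\xi|$. It is non-empty exactly when $P\in O$, and is then geodesically convex. Its center defines a continuous map
\[
\pi:O\to S^k\setminus A\,,\qquad\pi(P)=-\eta/|\eta|\,.
\]
By (\ref{lagrange}), every $y\in B_i\setminus A_i$ lies in $\Gamma(P(y))$. Thus $P$ maps $B_i\setminus A_i$ into $O$. Moreover, $\pi\circ P$ is homotopic in $S^k\setminus A$ to the inclusion of $B_i\setminus A_i$: one moves each $y$ along the arc to the center of its cap.

\paragraph{The cycles.}
Take a sufficiently fine triangulation of $S^k$. For $i\ge1$, let $c_i$ be the sum of the $k$-simplices that meet $A_i$. Then $c_i$ lies in $B_i$, and $\partial c_i$ lies in $B_i\setminus A_i$. Therefore
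\[
\zeta_i=P_*(\partial c_i)
\]
is a $(k-1)$-cycle in $O$. It bounds the chain $P_*(c_i)$ in $\CP^2$, so its class belongs to the kernel in (\ref{key}).

Suppose that $\sum_{i\in I}\zeta_i$ bounds in $O$ for a non-empty set $I\subset\{1,\dots,n\}$. Applying $\pi$ and the homotopy, we find $\sum_{i\in I}\partial c_i=\partial c$ for a chain $c$ in $S^k\setminus A$. The $k$-cycle $c+\sum_{i\in I}c_i$ has local degree one on $A_i$ for $i\in I$, and zero on the rest of $A$. But the local degree of a cycle is constant on $S^k$. Hence $I=\{1,\dots,n\}$ and $A_0$ is empty.

The classes of the $\zeta_i$ thus span a space of dimension at least $n-1$, and of dimension $n$ if there is a neutral well. By the Lemma, this dimension is at most nine. This completes the proof of part (b).

\section{Examples of 3HDM with many degenerate minima}

In each example we give a form $G\ge0$ on ${\cal V}_\Phi$. The potential is then (\ref{VfromG}).

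\subsection{Ten neutral minima}

We use an $A_4$-symmetric form at the coexistence of two phases noted in \cite{DIK}. With indices taken modulo three, define
\[
e^{i\alpha}=\frac{13+3\sqrt3\,i}{14}\,,\qquad w_a=e^{-i\alpha/2}\,\phi_a^\dagger\phi_{a+1}\,,
\]
and
\be
W=\sum_aK_{aa}^2+12\sum_{a<b}K_{aa}K_{bb}-14\sum_a\Re(w_a^2)\,.\label{W}
\ee
At a neutral point $K=zz^\dagger$, put $Z_a=z_a^2$ and $Y_j=Z_1+\omega^jZ_2+\omega^{2j}Z_3$, where $\omega=e^{2\pi i/3}$. Since $\omega+\omega^2/4-1=-\frac74e^{-i\alpha}$, we have
\be
\frac W4=\left(|Y_1|-\tfrac12|Y_2|\right)^2+\Big[\,|Y_1Y_2|+3\sum_{a<b}|Z_aZ_b|-|Y_0|^2\Big]\,.\label{triangle}
\ee
The square bracket is non-negative by the triangle inequality, because $Y_0^2=Y_1Y_2+3\sum_{a<b}Z_aZ_b$.

Suppose $W=0$ and all $Z_a\ne0$. Equality in the triangle inequality forces the $Z_a$ to have a common phase, so $|Y_1|=|Y_2|$. The first term of (\ref{triangle}) then gives $Y_1=Y_2=0$, that is, $Z_1=Z_2=Z_3$. If instead $Z_3=0$, then
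\be
W=(|Z_1|-|Z_2|)^2+14\left[|Z_1Z_2|-\Re(e^{-i\alpha}\bar Z_1Z_2)\right]\,.\label{edge}
\ee
So $W$ has exactly ten zeros $P_1,\dots,P_{10}$ on $\CP^2$, given by
\be
z=(1,\pm1,\pm1)\qquad\mbox{and the cyclic permutations of}\quad z=(1,\pm e^{i\alpha/2},0)\,.\label{ten}
\ee

To exclude charge-breaking minima, take
\be
G=W+5\left[(\Tr K)^2-\Tr K^2\right]\,.
\ee
A rank-one projector has $\sum_a|w_a|^2\le1/3$, so $W(Q,Q')\ge-14/3$ for any two of them. Writing the spectral decomposition of $K\in{\cal V}_\Phi$ as $\lambda Q+\lambda'Q'$, we get
\be
G(K)\ge\lambda^2W(Q)+\lambda'^2W(Q')+\tfrac23\lambda\lambda'\,.\label{neutralbound}
\ee
The global minima are therefore exactly (\ref{ten}).

\subsection{Ten charge-breaking minima}

The map $P\mapsto{\bf1}-P$ sends neutral points to charge-breaking ones, a pairing seen in symmetric models in \cite{IV,LM}. We deform it by means of the form
\[
L=(\Tr K)^2-\Tr K^2+\tfrac1{14}W\,.
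\]
The operators $\hat W$ and $\hat L$ have the following eigenvalues:
\[
\begin{array}{c|cccc}
&\mbox{unit matrix}&\mbox{traceless diagonal}&\Re w_a&\Im w_a\\ \hline
\hat W&13&-5&-7&7\\
\hat L&41/14&-19/14&-3/2&-1/2
\end{array}
\]
Thus $L$ has Lorentzian signature. We take $G(K)=-\lr{K,\hat L^{-1}K}$, or explicitly
\be
G=\frac{14}{19}\sum_aK_{aa}^2-\frac{14}3\left(\frac1{19}+\frac1{41}\right)(\Tr K)^2
+\sum_a\left[\frac43(\Re w_a)^2+4(\Im w_a)^2\right].\label{GCB}
\ee

Let $K\in{\cal V}_\Phi$ be non-zero, and let $P$ project onto a vector in its kernel. In Minkowski coordinates for $L$, write $\hat L^{-1}K=(s_0,\vec s)$. Since $L(P)=W(P)/14\ge0$, we have $P\propto(1,\vec p)$ with $|\vec p|\le1$. The equation $\lr{P,K}=0$ reads $s_0=\vec p\cdot\vec s$. In particular $\vec s\ne0$, and
\be
G(K)=(1-|\vec p|^2)\,|\vec s|^2+\left[|\vec p|^2|\vec s|^2-(\vec p\cdot\vec s)^2\right]\ge0\,.\label{lorentz}
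\ee
Equality requires $P=P_i$ for some $i$, with $K$ proportional to
\[
K_i=\hat LP_i={\bf1}-P_i+\tfrac1{14}\hat WP_i\,.
\]
These matrices do belong to the orbit space. The vector $z_i$ in (\ref{ten}) is a stationary point of $W(zz^\dagger)$, so $(\hat WP_i)z_i=0$. The matrix $\hat WP_i$ has norm at most $13$, so $K_i$ is positive definite on $z_i^\perp$. Finally, $G(K_i)=-L(P_i)=0$. Hence (\ref{GCB}) gives exactly ten global minima, all charge-breaking.

\subsection{Fewer than ten minima}

The Appendix shows that all minima in these two examples have positive-definite Hessians. They therefore persist under a small change of $V_4$, and to first order their depths change by the values of the added form.

The ten projectors $P_i$ span the nine-dimensional space $E$. Indeed, the last six give the diagonal matrices and the directions $\Re w_a$, and the first four then give the real off-diagonal matrices. Their only linear relation states that the first four and the last six have the same average. It involves all ten, so any nine are independent.

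For each $i$ we can thus find a product of two linear forms which vanishes at the other nine points but not at $P_i$. The same holds for the $K_i=\hat LP_i$. By the implicit function theorem, the ten depths can be varied independently. Raising $10-n$ of the minima proves part (c).

\subsection{Sixteen minima}

To combine the two types, we perturb a form which vanishes on a two-sphere of neutral points:
\be
G=\Tr(KK^T)+\delta^2\,\Tr(B\,\adj K)+\delta^4\tilde f(K)\,.\label{Gdelta}
\ee
Here $\delta$ is small, $B$ is hermitian, $\adj K$ is the adjugate matrix, and $\tilde f$ is a quadratic form.

\paragraph{The effective potential.}
Up to scale, a point of ${\cal V}_\Phi$ is $K=uu^\dagger+vv^\dagger$ with $u^\dagger v=0$ and $|v|\le|u|=1$. Then
\[
\Tr(KK^T)=|u^Tu|^2+2|u^Tv|^2+|v^Tv|^2\,.
\]
An isotropic subspace of $\mathbb C^3$ has dimension at most one. So this expression vanishes only for $v=0$ and $u\propto e_+$, where $e_\pm=(e_1\pm ie_2)/\sqrt2$ and $(e_1,e_2,\vec n)$ is a real oriented orthonormal frame. The zeros are labeled by $\vec n\in S^2$. Define
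\[
f(\vec n)=\tilde f(e_+e_+^\dagger)\,,\qquad 2b(\vec n)=e_-^\dagger Be_-\,.
\]
Since $(e_\pm e_\pm^\dagger)_{ab}=\frac12(\delta_{ab}-n_an_b\mp i\epsilon_{abc}n_c)$, we can obtain in this way any polynomials $f$ and $b$ on the sphere, of degrees at most four and two respectively.

Near the sphere, use the local coordinates $\vec n$ and $s,v_1,v_2\in\mathbb C$ given by
\[
u=\frac{e_++se_-}{\sqrt{1+|s|^2}}\,,\qquad u'=\frac{e_--\bar se_+}{\sqrt{1+|s|^2}}\,,\qquad v=v_1\vec n+v_2u'\,.
\]
The overall phase of $v$ is a gauge parameter. We have
\[
u^Tu=\frac{2s}{1+|s|^2}\,,\qquad u^Tv=\frac{1-|s|^2}{1+|s|^2}\,v_2\,,\qquad v^Tv=v_1^2-\frac{2\bar sv_2^2}{1+|s|^2}\,,
\]
and $\adj K=qq^\dagger$ with $q=\bar v_1u'-\bar v_2\vec n$. Substitute $s=\delta^2s'$, $v_2=\delta^2v_2'$ and $v_1=\delta v_1'$. Then $G/\delta^4$ extends smoothly to $\delta=0$, where it equals $4|s'|^2+2|v_2'|^2+V_{\rm eff}$, with
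\be
V_{\rm eff}=f(\vec n)+2b(\vec n)\tau+\tau^2\,,\qquad\tau=|v_1'|^2\ge0\,.\label{Veff}
\ee

This limit captures all points where $G\le0$. At such a point, $\Tr(KK^T)=O(\delta^2|v|^2+\delta^4)$, so the point is close to the sphere. There $\Tr(KK^T)$ is at least a positive constant times $|s|^2+|v_2|^2+|v_1|^4$. It follows that $s'$, $v_1'$ and $v_2'$ stay bounded as $\delta\to0$, uniformly for bounded $B$ and $\tilde f$.

\paragraph{The choice of $f$ and $b$.}
Write $\sqrt3\,\vec n=(x_1,x_2,t)$ and take the tetrahedrally symmetric quartic
\be
f=4(x_1^2x_2^2+x_1^2t^2+x_2^2t^2)-12x_1x_2t=(3t-2x_1x_2)^2+t^2(3-4t^2)\,.\label{f}
\ee
On the circle of height $t$, the quantity $2x_1x_2$ ranges between $\pm(3-t^2)$. Let $t_*=(\sqrt{21}-3)/2$ be the positive root of $3t=3-t^2$, and note that $t_*<\sqrt3/2$. For $t\ge0$, the minimum of $f$ on the circle is $g(t)^2$, where
\be
g(t)=\begin{cases}t\sqrt{3-4t^2}\,,&0\le t\le t_*\,,\\ |1-t|\sqrt{9-3t^2}\,,&t_*\le t\le\sqrt3\,.\end{cases}\label{g}
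\ee
It is attained at four points for $t<t_*$ and at two points for $t_*<t<\sqrt3$. In both cases the second angular derivative is positive. Negative $t$ is covered by the symmetry $(x_1,t)\to(-x_1,-t)$.

Thus $f\ge0$, with ten zeros: four at $t=0$, two at each of $t=\pm1$, and the two poles. The Hessian is positive definite at $t=0$ by (\ref{f}), at $t=\pm1$ by (\ref{g}), and at the poles by permutation symmetry.

On $[0,1]$ the function $g$ is continuously differentiable, since the two expressions for $g^2$ differ by $(t^2+3t-3)^2$. It satisfies $g''(0)=0$ and
\[
g'''=-\frac{108}{(3-4t^2)^{5/2}}<0\quad(t<t_*)\,,\qquad
g''=\sqrt3\,\frac{2t(3-t^2)-3(1-t)}{(3-t^2)^{3/2}}>0\quad(t>t_*)\,.
\]
So $g+\kappa t^2$ is strictly convex on $[0,1]$ when $\kappa=-g''(t_*-0)/2$. Take $\kappa$ slightly smaller than this value. The second derivative of $g+\kappa t^2$ is then positive except on a short interval $[t_c,t_*]$. The common-tangent construction gives a linear function $\ell(t)$ which lies below $g+\kappa t^2$ on $[0,1]$ and touches it at exactly two points,
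\[
0<t_1<t_c<t_*<t_2<1\,.
\]

Set $b=\kappa t^2-\ell(t)$. Then $g+b\ge0$ on $[0,1]$, with zeros only at $t_1$ and $t_2$, where its second derivative is positive. The convex function $b$ is positive at $t=0,1$ and negative at $t_1$. It is therefore positive outside $(0,1)$, and in particular at all zeros of $f$.

Where $b\ge0$, the zeros of (\ref{Veff}) are the ten zeros of $f$, with $\tau=0$. Where $b<0$, we write
\[
V_{\rm eff}=(\tau+b)^2+(f-g^2)+(g-b)(g+b)\,.
\]
All three terms are non-negative. They vanish together at four points of height $t_1$ and two points of height $t_2$, all with $\tau=-b>0$. At these six points they control $\tau$, the angle and the height, respectively, to second order. Hence $V_{\rm eff}\ge0$ has sixteen zeros. At each of them the limit of $G/\delta^4$ has a positive-definite Hessian, apart from the gauge phase of $v$.

\paragraph{Exact degeneracy.}
It remains to keep the depths equal for $\delta\ne0$. The maps $K\to RKR^T$ with $R\in SO(3)$, and $K\to K^T$, preserve $\Tr(KK^T)$ and induce all orthogonal transformations of $\vec n$. Our $f$ and $b$ are invariant under the group generated by $x_1\leftrightarrow x_2$ and $(x_1,x_2)\to(-x_1,-x_2)$. Choose $B$ and $\tilde f$ to depend linearly on $b$ and $f$, and average them over this group. The sixteen points form seven orbits of the group, at the heights $0,\pm1,\pm\sqrt3,t_1,t_2$.

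Now add to $f$ a small polynomial $\Delta f(t)$ of degree at most four, and to $b$ a small polynomial $\Delta b(t)$ of degree at most one. The sixteen minima of $G/\delta^4$ persist. Their seven values depend smoothly on $\delta$ and on the seven new coefficients. At $\delta=0$, the first-order change of each value is $\Delta f+2\tau\Delta b$. Since $\tau=0$ on the first five orbits and $\tau>0$ on the last two, the Jacobian is block triangular with invertible Vandermonde blocks.

By the implicit function theorem, for every small $\delta$ the coefficients can be chosen so that all seven values vanish. Away from these minima $G>0$, by the boundedness established above and uniform convergence on bounded sets. The ten minima with $\tau=0$ stay at $v=0$, because $G$ is even in $v$. The other six have $v\ne0$ and are charge-breaking. This proves part (d).

\section{Discussion and conclusions}

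The maximal degeneracy of minima in the general 3HDM is ten, both for neutral and for charge-breaking vacua. The two numbers have a common origin in the bound (\ref{key}) for the neutral orbit space. Since no symmetry was assumed, the result has consequences for every 3HDM:
\begin{itemize}
\item If the potential has a finite symmetry group, the subgroup preserved by an isolated minimum has index at most ten. This includes metastable and charge-breaking minima.
\item At a first-order transition between two neutral phases, or between two charge-breaking phases, the multiplicities add up to at most ten. This also holds at finite temperature when only thermal mass terms are included.
\item A transition between neutral and charge-breaking phases can involve more minima than either type allows on its own.
\end{itemize}

Several questions remain open. For the two types together, we have only shown that the maximal degeneracy lies between sixteen and nineteen. Our bounds concern minima of equal depth, so they do not determine the total number of local minima. We also do not know whether $\nu_N$ is attained for $N\ge4$. Extending the charge-breaking bound to those $N$ requires a new argument, because the orbit space is then no longer the boundary of a convex cone.

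\appendix

\section{Absence of massless scalars in the ten-fold examples}

The first term of (\ref{VfromG}) gives a mass to the radial mode. It therefore suffices to check the Hessian of $G$ in the other physical directions.

\paragraph{Neutral minima.}
By symmetry, we need only one point of each kind in (\ref{ten}). Near $z=(1,1,1)$, put $Z_a=e^{p_a+iq_a}$ with $\sum p_a=\sum q_a=0$. The quadratic part of (\ref{triangle}) is
\[
\left|Y_1-\tfrac12\bar Y_2\right|^2+\tfrac32\sum_aq_a^2\,,
\]
with $Y_1$ and $Y_2$ linearized. For $q=0$ it equals $\frac38\sum p_a^2$, so it is positive definite.

Near $z=(1,e^{i\alpha/2},0)$, Eq.~(\ref{edge}) shows positivity in the two directions with $z_3=0$. Since $W$ is even in $z_3$, there are no mixed terms. The terms quadratic in $z_3$ are
\[
24|z_3|^2-14\,\Re\!\left[(e^{i\alpha}+e^{-2i\alpha})z_3^2\right]\,.
\]
They are positive definite because $14\,|e^{i\alpha}+e^{-2i\alpha}|=24\sqrt{27/28}<24$.

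Finally, the smaller eigenvalue $\lambda'$ of $K$ is, to leading order, the squared norm of the physical charged fields. By (\ref{neutralbound}), these fields are massive too.

\paragraph{Charge-breaking minima.}
Both terms of (\ref{lorentz}) are smooth and non-negative near $K_i$, so a null vector of the Hessian must be null for each of them. The first term is a positive function times $W(P_K)$. By the preceding calculation, a null vector leaves $P_K$ unchanged to first order. At fixed $P_K=P_i$, the second term is a non-negative quadratic form in $K$ which vanishes only on multiples of $K_i$. The only null direction is therefore the radial one.

\end{document}
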